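\documentclass[reqno]{amsart}

\usepackage{mathtools,amsfonts,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTR}{\mathcal{T}_{\mathbb R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

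\title[Separability and entanglement depth of mean-field Gibbs states]{Separability threshold and entanglement depth for Gibbs states of mean-field quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ quantum spins of arbitrary finite dimension with a two-body mean-field interaction at a fixed positive temperature. We prove that a finite-dimensional inequality for the covariance of the collective fluctuations decides whether, as $N\to\infty$, the Gibbs state is close in trace norm to a fully separable state and, more generally, to a mixture of products of blocks of at most $k$ spins. The criterion applies in disordered phases, in ordered phases and at critical points. It is always met for large enough $k$, so the asymptotic entanglement depth is finite at every positive temperature. For qubits and $k=1$ it reduces to the generalized spin-squeezing inequalities. These are therefore asymptotically complete for thermal states, as recent numerical work has suggested, and we obtain the temperature at which entanglement disappears in the fully connected XXZ model. We also show that completeness fails if trace-norm approximation is replaced by exact separability.
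\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The correlations in a quantum Gibbs state have two sources, thermal randomness and entanglement. At high temperature only the first is present, and the state is a statistical mixture of product states. Locating the temperature at which this description breaks down requires two kinds of argument. Entanglement can be certified by a single observable. Its absence can only be certified by decomposing the entire many-body state, and the known decompositions of interacting spin systems usually stop far short of the temperature given by the best observable.

In this article, we close this gap for mean-field spin systems, with entanglement measured by the trace distance to the fully separable states in the limit of many spins. To each minimizer of the mean-field free energy we attach an explicit covariance, that of the random phase approximation. Our main result states that the Gibbs state is asymptotically a mixture of products of blocks of at most $k$ spins if this covariance strictly dominates one that such blocks can produce, and that it stays at a positive distance from all these mixtures if domination is impossible. The approximating state consists of fixed blocks, placed at random positions and shifted by a classical Gaussian random matrix. No assumption is made on the temperature, on the sign of the interaction, or on the number and degeneracy of the minimizers. We also show that some finite $k$ always suffices.

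For qubits, the case $k=1$ of the criterion is the large-$N$ form of the generalized spin-squeezing inequalities of T\'oth, Knapp, G\"uhne and Briegel \cite{TKGB07,TKGB09}. Those authors showed that, for large $N$, first and second moments obeying the inequalities can be reproduced by \emph{some} separable state. This does not say whether a given state with these moments is separable, and for thermal states that question has remained open. Kampermann, G\"uhne, Wilmott and Bru\ss\ \cite{KGWB12} found numerically that the inequalities give the exact threshold for three Heisenberg spins, though apparently not for more. Math\'e, Usui, G\"uhne and Vitagliano \cite{MUGV25} computed separable approximations for the fully connected XXZ model with about ten spins. Their data suggest that the inequalities detect most, and possibly all, of its entangled thermal states. We prove that the inequalities are complete in the sense of trace-norm approximation as $N\to\infty$, provided they are evaluated in each pure phase, and that they are not complete for exact separability.

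Separability above a temperature independent of the system size was established for general local Hamiltonians by Bakshi, Liu, Moitra and Tang \cite{BLMT24}. Putterman, Zlokapa and Cotler \cite{PZC26} included long-range interactions and found the optimal scaling, and Kiani \cite{Kiani26} determined the optimal constant for Pauli Hamiltonians. These results give exact separability, and they are sharp for the worst Hamiltonian in a class rather than for a given model. For the Heisenberg antiferromagnet in the normalization \eqref{eq:XXZ} below, the bound of \cite{Kiani26} covers $\beta\le 1/(12e)$, while the threshold that we obtain is $\beta=1/2$. Thresholds for individual models are known for certain harmonic lattices \cite{Anders08} and graph states \cite{Kay10}. A decomposition into blocks of bounded size at every temperature was recently found for spin chains \cite{PSBM26}.

Lower bounds on the entanglement of collective spin systems have a longer history. We refer to \cite{HT03,GHGE07} for variance and covariance criteria, to \cite{Toth05} for their use in thermal states, and to \cite{SM01} for criteria for the entanglement depth. Pairwise thermal entanglement in fully connected models was studied within the random phase approximation in \cite{MRC11}. In the opposite direction, the quantum de Finetti theorem shows that marginals of a fixed number of spins become separable at every temperature \cite{FSV80,RW89}. The entanglement studied here is invisible in the limits of those marginals.

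Our construction subtracts the covariance of simple building blocks from a limiting Gaussian covariance and realizes the remainder as classical noise. This is the mechanism behind the separability criterion for Gaussian states \cite{WW01}. Deuchert, Napi\'orkowski and Ruba \cite{DNR26} use it, with coherent states as building blocks, to approximate the Gibbs state of a mean-field Bose gas in trace norm. For spins, the main difficulty is that agreement of Gaussian limits does not imply closeness in trace norm. We resolve it with a compactness lemma for permutation-invariant states, a noncommutative relative of the fact that added noise makes the Fisher information finite \cite{Stam59}. The Gaussian limit itself is the fluctuation algebra of \cite{GVV89}, and our comparison of states is related to quantum local asymptotic normality \cite{GJ07,KG09}.

The next section introduces the model, the fluctuation covariance and the covariance criterion, and contains the statements of our results.

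\section{Setup and Main Results}

\subsection{Hilbert space and Hamiltonian}
We fix $d\ge2$ and work on $(\mathbb C^d)^{\otimes N}$. The space $M_d$ of complex $d\times d$ matrices carries the inner product $\langle X,Y\rangle=\Tr X^*Y$ and the corresponding norm $|X|$. Let $\cT\subset M_d$ be the traceless matrices, $\cTR\subset\cT$ the Hermitian ones, and $A_1,\dots,A_n$, $n=d^2-1$, an orthonormal basis of $\cTR$. For $X\in M_d$ we write $X_i$ for $X$ acting on the $i$-th spin, and $\overline X=N^{-1}\sum_iX_i$. The Hamiltonian is
\begin{equation}\label{eq:H}
\cH_N=N\,\overline{h_N}+\frac N2\sum_{a,b=1}^nW_{ab}\,\overline{A_a}\;\overline{A_b},
\end{equation}
where $h_N\to h$ in $\cTR$ and $W$ is a real symmetric matrix. We regard $W$ as an operator on $\cT$ and extend it to $M_d$ by $W1=0$. The inverse temperature is absorbed into $h_N$ and $W$. Every Hamiltonian $\sum_ih_i+N^{-1}\sum_{i<j}w_{ij}$ with a fixed symmetric pair interaction $w$ has this form, up to an additive constant.

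\subsection{Gibbs state and mean-field free energy}
The Gibbs state is $\rho_N=e^{-\cH_N}/Z_N$, with $Z_N=\Tr e^{-\cH_N}$. For a density matrix $\tau$ on $\mathbb C^d$ let
\begin{equation}\label{eq:F}
F(\tau)=\langle h,\tau\rangle+\tfrac12\langle\tau,W\tau\rangle+\Tr\tau\log\tau ,
\end{equation}
and let $\cM$ be the compact set of global minimizers of $F$. Every $\tau\in\cM$ is positive definite and proportional to $e^{-h-W\tau}$. By \cite{FSV80,RW89}, each subsequence has a further subsequence along which, for some probability measure $\mu$ on $\cM$ and all $j$,
\begin{equation}\label{eq:deFinetti}
\Tr_{j+1,\dots,N}\rho_N\longrightarrow\int\tau^{\otimes j}\dd\mu(\tau).
\end{equation}

\subsection{Fluctuation covariance}
For $\tau>0$ we define the following operators on $\cT$:
\begin{equation}\label{eq:chi}
\chi(u)X=\tau^uX\tau^{1-u}-\tau\Tr\tau X,\qquad \chi_0=\int_0^1\chi(u)\dd u,\qquad DX=[\tau,X].
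\end{equation}
The operator $D$ is self-adjoint, and $\chi_0^{-1}$ is the Hessian of $\Tr\tau\log\tau$. The Hessian of $F$ is thus $\sH_\tau=\chi_0^{-1}+W$, and $\sH_\tau\ge0$ on $\cM$. For any operator $\sH\ge0$ on $\cT$ that preserves $\cTR$, we put $\sL=\sH^{1/2}D\sH^{1/2}$ and
\begin{equation}\label{eq:Gamma}
\Gamma_\tau[\sH](X)=\langle X,\sH^{-1}X\rangle+\big\langle\sH^{1/2}DX,\varphi(\sL)\,\sH^{1/2}DX\big\rangle,\qquad X\in\cTR,
\end{equation}
where
\begin{equation}
\varphi(\lambda)=\sum_{\omega\in2\pi\mathbb Z\setminus\{0\}}\frac1{\lambda^2+\omega^2}=\frac{\frac\lambda2\coth\frac\lambda2-1}{\lambda^2}.
\end{equation}
The first term in \eqref{eq:Gamma} is understood to be $+\infty$ if $X\notin\Ran\sH$. The \textbf{fluctuation covariance} at $\tau\in\cM$ is $\Gamma_\tau=\Gamma_\tau[\sH_\tau]$. Its two terms describe static and quantum fluctuations, respectively. For forms on $\cTR$, the relation $V<\Gamma$ means $V(X)<\Gamma(X)$ for all $X\ne0$.

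\subsection{Block states and the covariance criterion}
A \textbf{$k$-block product} is a tensor product of states over the blocks of a partition of $\{1,\dots,N\}$ into sets of at most $k$ elements. A state is \textbf{$k$-producible} if it is a mixture of $k$-block products, possibly with different partitions. The case $k=1$ is full separability. We set
\begin{equation}
\dist_k(\rho)=\inf\{\|\rho-\sigma\|_1:\sigma\text{ is $k$-producible}\}.
\end{equation}

For a state $\psi$ of $j$ spins, let $\psi^{(1)}$ be the average of its one-spin marginals and $V_\psi(X)=j^{-1}\Var_\psi(\sum_iX_i)$ its variance per spin. Let $\cC_k$ be the convex hull of the pairs $(\psi^{(1)},V_\psi)$ with $j\le k$. This is a compact subset of a finite-dimensional space. The \textbf{covariance criterion} at $\tau\in\cM$ reads
\begin{equation}\label{eq:Ck}
\text{there is a form $V$ with }(\tau,V)\in\cC_k\text{ and }V\le\Gamma_\tau.\tag{$\mathrm C_k$}
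\end{equation}
We say that it holds \emph{strictly} if one can choose $V<\Gamma_\tau$.

\subsection{Main results part I: general spin systems}

\begin{thm}[\textbf{Entanglement depth of the Gibbs state}]\label{thm:main}
Let $\cH_N$ be as in \eqref{eq:H}, and let $k\in\mathbb N$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Approximation by $k$-producible states.} If \eqref{eq:Ck} holds strictly at every $\tau\in\cM$, then
\[
\lim_{N\to\infty}\dist_k(\rho_N)=0.
\]
\item \textbf{Optimality of the criterion.} If \eqref{eq:Ck} fails at every $\tau\in\cM$, then
\[
\liminf_{N\to\infty}\dist_k(\rho_N)>0.
\]
\item \textbf{Finite depth at every temperature.} There is a $k$, depending only on $d$, $h$ and $W$, for which the hypothesis of part (a) holds.
\end{enumerate}
\end{thm}

If the minimizers are related by one-spin symmetries, the criterion takes the same form at all of them. The theorem then leaves undecided only the boundary case, in which \eqref{eq:Ck} holds but not strictly. Part (c) implies that every mean-field Gibbs state can be prepared, with vanishing error in trace norm, by classical randomness followed by operations on disjoint groups of boundedly many spins.

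\subsection{Main results part II: qubits}
Let $d=2$, let $\boldsymbol\sigma$ be the vector of Pauli matrices, and $J=\frac12\sum_i\boldsymbol\sigma_i$. We write $\tau=\frac12(1+m\cdot\boldsymbol\sigma)$ and $r=|m|$, and we view $\Gamma_\tau$ as the form $u\mapsto\Gamma_\tau(u\cdot\boldsymbol\sigma)$ on $\mathbb R^3$. Let $E\subset\mathbb R^3$ be the subspace on which it is finite, and define
\begin{equation}\label{eq:xi}
\xi(m)=1-r^2-\Tr\Big[(1-mm^T-\Gamma_\tau)\big|_E\Big]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part. The generalized spin-squeezing inequalities \cite{TKGB07,TKGB09} state that a fully separable state satisfies, in every orthonormal frame,
\begin{equation}\label{eq:SSI}
\begin{aligned}
(N-1)\Var J_1&\ge\langle J_2^2+J_3^2\rangle-N/2,\\
(N-1)(\Var J_1+\Var J_2)&\ge\langle J_3^2\rangle+N(N-2)/4,\\
\Var J_1+\Var J_2+\Var J_3&\ge N/2.
\end{aligned}
\end{equation}

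\begin{thm}[\textbf{Completeness of the spin-squeezing inequalities}]\label{thm:SSI}
Let $d=2$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Explicit criterion.} If $\xi>0$ on $\cM$, then $\dist_1(\rho_N)\to0$. If $\xi<0$ on $\cM$, then $\liminf_N\dist_1(\rho_N)>0$.
\item \textbf{A single phase.} Suppose that $\cM=\{\tau\}$, $\sH_\tau>0$ and $\xi\ne0$. Then $\dist_1(\rho_N)\to0$ if and only if $\rho_N$ satisfies \eqref{eq:SSI} for all large $N$.
\end{enumerate}
\end{thm}

As an application we consider the fully connected XXZ model at inverse temperature $\beta>0$,
\begin{equation}\label{eq:XXZ}
\cH_N=\frac{2\beta}N\Big(g\,(J_x^2+J_y^2)+g_zJ_z^2\Big)-2bJ_z .
\end{equation}

\begin{thm}[\textbf{Sudden death of entanglement in the XXZ model}]\label{thm:XXZ}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textbf{The threshold.} Let $b=0$, and exclude the half-line $g=-g_z>0$. Then $\dist_1(\rho_N)\to0$ for $\beta<\beta_*$, and $\liminf_N\dist_1(\rho_N)>0$ for $\beta>\beta_*$. Here $\beta_*$ is the unique solution of
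\begin{align}
\frac{2\beta g}{1+\beta g}+\frac{\beta[g_z]_+}{1+\beta[g_z]_+}&=1&&\text{if } g>0\text{ and }g+g_z>0,\label{eq:thr1}\\
\beta\,(g_z-g)\,r(\beta)^2&=1&&\text{if } g<0\text{ and }g_z>g,\label{eq:thr2}
\end{align}
where $r(\beta)$ is the largest solution of $r=\tanh(\beta|g|r)$. In all other cases $\beta_*=\infty$.
\item \textbf{Failure of exact completeness.} Let $g=g_z=1$ and $\beta>1/2$, and fix a sufficiently large $b$. Then $\dist_1(\rho_N)\to0$ and \eqref{eq:SSI} holds for all large $N$. Nevertheless, $\rho_N$ is entangled for all large $N$.
\end{enumerate}
\end{thm}

We add some comments on these statements.

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item For the Heisenberg antiferromagnet, $g=g_z=1$, we get $\beta_*=1/2$. Entanglement for $\beta>1/2$ is detected by the energy \cite{Toth05,TKGB09}. The new statement is that the Gibbs state is asymptotically separable at all higher temperatures. Since a singlet pair has $\psi^{(1)}=1/2$ and $V_\psi=0$, Theorem~\ref{thm:main} also shows that it is asymptotically $2$-producible at every temperature.
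\item In the case \eqref{eq:thr2} we have $\beta_*>1/|g|$, so entanglement appears strictly inside the ordered phase. For $g>-g_z>0$ the Gibbs state is entangled throughout the ordered phase, although the ground states are spanned by two product states. Thermal entanglement above a separable ground state was observed numerically in \cite{MUGV25}.
\item The proof of Theorem~\ref{thm:main} gives slightly more. Along a subsequence satisfying \eqref{eq:deFinetti}, part (a) only needs its hypothesis $\mu$-almost everywhere, and part (b) only on a set of positive $\mu$-measure.
\item We obtain no rate of convergence, and we do not determine the threshold for exact separability at finite $N$. Theorem~\ref{thm:XXZ}~(b) shows that the two thresholds can differ.
\end{enumerate}
\end{remark}

\subsection{Organization of the article}
Section~\ref{sec:effective} collects properties of the covariance and reduces the problem, by a weak measurement, to Hamiltonians with a single nondegenerate minimizer. In Section~\ref{sec:semiclassical} we embed permutation-invariant states into a Fock space, prove the compactness lemma, identify the Gaussian limit of the Gibbs state, and construct the approximating states. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofmain}, and Theorems~\ref{thm:SSI} and~\ref{thm:XXZ} in Section~\ref{sec:qubits}. Throughout, $C$ and $c$ are positive constants independent of $N$, and $S(\cdot)$ and $S(\cdot\|\cdot)$ denote entropy and relative entropy.

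\section{Effective theories}\label{sec:effective}

\subsection{Properties of the covariance}

\begin{lem}\label{lem:cov}
Let $\tau>0$ and $\sH\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is a quadratic form with $V<\Gamma_\tau[\sH]$, then $V'<\Gamma_{\tau'}[\sH']$ for all $(\tau',\sH',V')$ sufficiently close to $(\tau,\sH,V)$ with $\sH'\ge0$.
\item For each $X$ we have $\Gamma_\tau[\sH+\varepsilon](X)\to\Gamma_\tau[\sH](X)$ as $\varepsilon\downarrow0$.
\item For small $\varepsilon>0$ we have $\Gamma_\tau[2\sH+\varepsilon]<\Gamma_\tau[\sH]$.
\end{enumerate}
\end{lem}

\begin{proof}
Denote the second term in \eqref{eq:Gamma} by $R_\tau[\sH](X)$. It is jointly continuous in $(\tau,\sH,X)$. Moreover, $\langle X,(\sH+\varepsilon)^{-1}X\rangle$ increases to $\langle X,\sH^{-1}X\rangle$ as $\varepsilon\downarrow0$. This proves (b). By compactness of the unit sphere, the hypothesis of (a) gives $V<(\sH+\varepsilon)^{-1}+R_\tau[\sH]$ for some $\varepsilon>0$. Since $\|\sH'-\sH\|\le\varepsilon$ implies $(\sH')^{-1}\ge(\sH+\varepsilon)^{-1}$, part (a) follows.

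For (c) it suffices to consider $X=\sH^{1/2}Y$ with $Y\in\Ran\sH$, because otherwise the right-hand side is infinite. Then
\[
\Gamma_\tau[\sH](X)=\langle Y,\tfrac{\sL}2\coth(\tfrac{\sL}2)Y\rangle,\qquad \Gamma_\tau[2\sH](X)=\langle Y,\tfrac{\sL}2\coth(\sL)Y\rangle .
\]
The difference is at least $c|X|^2$, since $\frac\lambda2\coth\frac\lambda2>\frac\lambda2\coth\lambda$ for all real $\lambda$, including the limit $\lambda=0$. Finally, $\Gamma_\tau[2\sH+\varepsilon](X)\le\Gamma_\tau[2\sH](X)+o(1)|X|^2$.
\end{proof}

\subsection{Weak measurements and pinned Gibbs states}
Let $\varepsilon>0$, $\sA_a=\sqrt N\,\overline{A_a}$ and $q(s)=\sqrt{\varepsilon/\pi}\,e^{-\varepsilon s^2}$. We measure $\sA_1,\dots,\sA_n$ one after the other, using the Kraus operators
\begin{equation}
K_x=K^{(n)}_{x_n}\cdots K^{(1)}_{x_1},\qquad K^{(a)}_s=q(\sA_a-s)^{1/2},\qquad x\in\mathbb R^n.
\end{equation}
To the outcome $x$ we associate the matrix $y=1/d+N^{-1/2}\sum_ax_aA_a$ and the \textbf{pinned Hamiltonian}
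\begin{equation}
\cH_{N,y}=\cH_N+\varepsilon\sum_a(\sA_a-x_a)^2 .
\end{equation}
Up to a constant it has the form \eqref{eq:H}, with $\varepsilon|\tau-y|^2$ added to the free energy. We denote its Gibbs state and partition function by $\rho_{N,y}$ and $Z_{N,y}$, and we set
\begin{equation}
\widetilde Z=\Big(\frac\varepsilon\pi\Big)^{n/2}\!\int Z_{N,y}\dd x,\qquad
\Omega(x)=\Big(\frac\varepsilon\pi\Big)^{n/2}\frac{e^{-\cH_{N,y}}}{\widetilde Z},\qquad
\Omega'(x)=K_x\rho_NK_x^* .
\end{equation}

A Gaussian integral in the eigenbasis of $\sA_a$ gives, for every operator $B$,
\begin{equation}\label{eq:KBK}
\int K_s^{(a)}BK_s^{(a)}e^{\ii\lambda s}\dd s=e^{-\lambda^2/4\varepsilon}\,e^{\ii\lambda\sA_a/2}\,\cD_a(B)\,e^{\ii\lambda\sA_a/2}.
\end{equation}
Here $\cD_a(B)=\E[e^{\ii\zeta\sA_a}Be^{-\ii\zeta\sA_a}]$, with $\zeta$ centered Gaussian of variance $\varepsilon/2$. The map $\cD_a$ is a contraction, and Taylor's formula yields
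\begin{equation}\label{eq:dephase}
\|\cD_a(B)-B\|\le\tfrac\varepsilon4\|[\sA_a,[\sA_a,B]]\|.
\end{equation}

\begin{lem}\label{lem:measure}
Let $N\ge1/\varepsilon$. With $C$ depending only on $d$ and on bounds for $h_N$ and $W$, we have $Z_N\le e^{C(\varepsilon+\varepsilon^2)}\widetilde Z$. If $\varepsilon\le1$, then also
\begin{equation}\label{eq:close}
\int\|\Omega(x)-\Omega'(x)\|_1\dd x+\Big\|\rho_N-\int\Omega'(x)\dd x\Big\|_1\le C\sqrt\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
We estimate the relative entropy of $\Omega'$ with respect to $\Omega$, starting with the entropy of $\Omega'$. Let $\rho$ be any state and $P_\alpha$ the spectral projections of $\sA_a$. The operator $K^{(a)}_s\rho K^{(a)}_s$ has the same spectrum as $\sum_\alpha q(\alpha-s)\rho^{1/2}P_\alpha\rho^{1/2}$. The latter defines a classical-quantum state with quantum marginal $\rho$. It is a mixture of product states, in each of which $s$ has differential entropy $\frac12\log(\pi e/\varepsilon)$. By concavity of the conditional entropy \cite{LR73}, its entropy is at least $S(\rho)+\frac12\log(\pi e/\varepsilon)$. Applying this $n$ times,
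\begin{equation}\label{eq:entropy}
-\int\Tr\Omega'\log\Omega'\dd x\ge S(\rho_N)+\frac n2\log\frac{\pi e}\varepsilon .
\end{equation}

Next we consider the energy. We have $\|\sA_a\|\le\sqrt N$, $\|[\sA_a,\sA_b]\|\le2$ and $\|[\sA_a,[\sA_a,\sA_b]]\|\le4/\sqrt N$. Hence $\|[\sA_a,[\sA_a,\cH_N]]\|\le C$, and by \eqref{eq:dephase} the measurement changes the expectation of $\cH_N$ by at most $C\varepsilon$. Immediately after the $a$-th step, the expectation of $(\sA_a-x_a)^2$ equals $1/(2\varepsilon)$. The later steps change it by at most $C\varepsilon(1+\E|x_a|/\sqrt N)\le C\varepsilon$. Therefore
\begin{equation}\label{eq:energy}
\int\Tr\Omega'(x)\cH_{N,y}\dd x\le\Tr\rho_N\cH_N+\frac n2+C(\varepsilon+\varepsilon^2).
\end{equation}
Together, \eqref{eq:entropy} and \eqref{eq:energy} give
\[
0\le S(\Omega'\|\Omega)\le\log\widetilde Z-\log Z_N+C(\varepsilon+\varepsilon^2),
\]
which proves the first claim. The Golden--Thompson inequality, applied to one variable $x_a$ at a time, shows that $\widetilde Z\le Z_N$. Pinsker's inequality now bounds the first term in \eqref{eq:close}. The state $\rho'=\int\Omega'\dd x$ is a mixture of unitary conjugates of $\rho_N$. Thus $S(\rho')\ge S(\rho_N)$ and $S(\rho'\|\rho_N)\le\Tr(\rho'-\rho_N)\cH_N\le C\varepsilon$, which bounds the second term.
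\end{proof}

Taking $\varepsilon$ large gives an upper bound on the partition function with an error of order one.

\begin{lem}\label{lem:partition}
Let $F_N$ be \eqref{eq:F} with $h_N$ in place of $h$. Suppose that $F_N(\theta)\ge F_N(\tau)+c|\theta-\tau|^2$ for all density matrices $\theta$. Then $Z_N\le Ce^{-NF_N(\tau)}$, where $C$ depends only on $c$, $d$ and bounds for $h_N$ and $W$.
\end{lem}

\begin{proof}
Fix $\varepsilon\ge1$ with $W+2\varepsilon\ge0$, and let $\theta_y$ minimize $F_N+\varepsilon|\cdot-y|^2$. Expand $\cH_{N,y}$ in the operators $\overline{A_a}-\Tr\theta_yA_a$. The quadratic part is a sum of squares of Hermitian operators, and we drop it. What remains is a one-body operator whose Gibbs state is $\theta_y^{\otimes N}$, by the Euler--Lagrange equation. Consequently,
\[
Z_{N,y}\le e^{-N(F_N(\theta_y)+\varepsilon|\theta_y-y|^2)}\le e^{-NF_N(\tau)}e^{-\frac12\min\{c,\varepsilon\}N|y-\tau|^2}.
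\]
We integrate over $x$ and apply Lemma~\ref{lem:measure}.
\end{proof}

Taking $\varepsilon$ small reduces the entanglement of $\rho_N$ to that of the pinned states.

\begin{lem}\label{lem:transfer}
Let $0<\varepsilon\le1$ and $N\ge1/\varepsilon$, and let $y$ correspond to a random outcome $x$ with density $\Tr\Omega'(x)$. Then, with $C$ independent of $\varepsilon$,
\begin{equation}\label{eq:transfer}
\tfrac12\E[\dist_k(\rho_{N,y})]-C\sqrt\varepsilon\le\dist_k(\rho_N)\le\E[\dist_k(\rho_{N,y})]+C\sqrt\varepsilon .
\end{equation}
Along a subsequence satisfying \eqref{eq:deFinetti}, the law of $y$ converges weakly to $\mu$ for every fixed $\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:close}, it suffices to prove \eqref{eq:transfer} with the density $p(x)=\Tr\Omega(x)$. Since $\Omega(x)=p(x)\rho_{N,y}$, the upper bound follows from \eqref{eq:close} and the convexity of $\dist_k$.

For the lower bound, let $\pi$ be a $k$-block product and $\alpha=\Tr\pi\sA_a$. Then
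\[
\int\big\|\big(K_s^{(a)}-q(\alpha-s)^{1/2}\big)\pi^{1/2}\big\|_2^2\dd s=2-2\Tr\pi e^{-\varepsilon(\sA_a-\alpha)^2/4}\le\frac\varepsilon2\Var_\pi\sA_a\le\frac{\varepsilon k}2 ,
\]
and hence $\int\|K_s^{(a)}\pi K_s^{(a)}-q(\alpha-s)\pi\|_1\dd s\le\sqrt{2\varepsilon k}$. Each measurement step contracts the integrated trace norm. It follows that for every $k$-producible $\sigma$ there are nonnegative multiples $\widetilde\sigma(x)$ of $k$-producible states with $\int\|K_x\sigma K_x^*-\widetilde\sigma(x)\|_1\dd x\le n\sqrt{2\varepsilon k}$. With \eqref{eq:close} we obtain
\[
\int\|p(x)\rho_{N,y}-\widetilde\sigma(x)\|_1\dd x\le\|\rho_N-\sigma\|_1+C\sqrt\varepsilon .
\]
The integrand is at least $|p(x)-\Tr\widetilde\sigma(x)|$. After normalizing $\widetilde\sigma(x)$ we see that it is also at least $\frac12p(x)\dist_k(\rho_{N,y})$. This proves \eqref{eq:transfer}.

Finally, we apply \eqref{eq:KBK} with $\lambda=t_a/\sqrt N$ for $a=n,\dots,1$. The double commutator of $\sA_a$ with a fixed product of exponentials $e^{\ii t\overline{A_b}}$ is $O(1/N)$, and so is $[\overline{A_a},\overline{A_b}]$. By \eqref{eq:dephase},
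\[
\E\big[e^{\ii\sum_at_a\Tr yA_a}\big]=\Tr\rho_Ne^{\ii\sum_at_a\overline{A_a}}+o(1).
\]
Expanding the exponential and using \eqref{eq:deFinetti}, we see that this converges to $\int e^{\ii\sum_at_a\Tr\tau A_a}\dd\mu(\tau)$.
\end{proof}

\section{Semiclassical analysis of the fluctuations}\label{sec:semiclassical}

In this section $\tau_N\to\tau$ is a sequence of positive definite density matrices with a positive definite limit. We write $X^\circ=X-\Tr\tau_NX$, with $\tau$ in place of $\tau_N$ in limiting expressions, and
\[
\widehat X=N^{-1/2}\sum_iX_i^\circ .
\]
An operator is called \emph{symmetric} if it commutes with all permutations of the spins, and $\Sym$ denotes the average over conjugations by permutations.

\subsection{The Fock space of fluctuations}
The symmetric operators, with the Hilbert--Schmidt inner product, form the symmetric tensor power of $M_d$. They can therefore be viewed as wave functions of $N$ bosons, and we use the excitation map of \cite{LNSS15} with the condensate $e_N=\tau_N^{1/2}$.

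Let $e=\tau^{1/2}$, let $\mathfrak h=e^\perp\subset M_d$, and let $\mathscr F$ be the bosonic Fock space over $\mathfrak h$. Choose unitaries $O_N\to1$ of $M_d$ with $O_Ne_N=e$. The formula
\[
U_N(e_N+a)^{\otimes N}=\bigoplus_{j=0}^N\binom Nj^{1/2}(O_Na)^{\otimes j},\qquad a\perp e_N,
\]
defines an isometry from the symmetric operators onto the sectors of $\mathscr F$ with at most $N$ particles. Under it, the number operator $\mathcal N$ corresponds to $\sum_i(1-|e_N\rangle\langle e_N|)_i$. We write $v_N\rightsquigarrow v$ if $U_Nv_N\to v$ in norm. If $a_N\perp e_N$, $a_N\to a$ and $c_N\to c$, then dominated convergence gives
\begin{equation}\label{eq:coherent}
\Big(\big(1+\tfrac{c_N}N\big)e_N+\tfrac{a_N}{\sqrt N}\Big)^{\otimes N}\rightsquigarrow e^{c}\,\mathcal E(a),\qquad\mathcal E(a)=\bigoplus_{j\ge0}\frac{a^{\otimes j}}{\sqrt{j!}} .
\end{equation}

Let $\cW(f)\mathcal E(a)=e^{-|f|^2/2-\langle f,a\rangle}\mathcal E(a+f)$ be the Weyl operators. For $X\in\cTR$,
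\begin{equation}\label{eq:Weyl}
v_N\rightsquigarrow v\quad\Longrightarrow\quad e^{\ii\widehat X}v_N\rightsquigarrow\cW(\ii X^\circ e)v\quad\text{and}\quad v_Ne^{\ii\widehat X}\rightsquigarrow\cW(\ii eX^\circ)v .
\end{equation}
Indeed, for the product vectors in \eqref{eq:coherent} this follows by expanding $e^{\ii X^\circ/\sqrt N}$ to second order. The general case follows because the vectors $\mathcal E(a)$ are total and multiplication by $e^{\ii\widehat X}$ is isometric.

We call a sequence of symmetric states $\sigma_N$ \textbf{regular} if $\{U_N\sigma_N^{1/2}\}$ is precompact in $\mathscr F$.

\begin{lem}[Comparison]\label{lem:compare}
If $\sigma_N$ and $\sigma_N'$ are regular and $\Tr(\sigma_N-\sigma_N')e^{\ii\widehat X}\to0$ for all $X\in\cTR$, then $\|\sigma_N-\sigma_N'\|_1\to0$.
\end{lem}

\begin{proof}
Let $B_N$ be the sign of $\sigma_N-\sigma_N'$. Left multiplication by $B_N$ preserves the symmetric operators, and $U_N$ turns it into a contraction on $\mathscr F$. After passing to a subsequence, we may assume that these contractions converge weakly to some $B$, and that $\sigma_N^{1/2}\rightsquigarrow v$ and $(\sigma_N')^{1/2}\rightsquigarrow v'$. Then
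\[
\|\sigma_N-\sigma_N'\|_1\to\langle v,Bv\rangle-\langle v',Bv'\rangle .
\]
Left and right multiplications commute. By \eqref{eq:Weyl}, $B$ therefore commutes with $\cW(f)$ for all $f\in\mathfrak k'=\{\ii eX^\circ:X\in\cTR\}$.

Put $\mathfrak k=\{\ii X^\circ e:X\in\cTR\}$. Both $\mathfrak k$ and $\mathfrak k'$ have real dimension $n$, while $\mathfrak h$ has real dimension $2n$. Moreover, $\langle\ii X^\circ e,\ii eY^\circ\rangle=\Tr eX^\circ eY^\circ$ is real. Hence $\mathfrak k$ is the symplectic complement of $\mathfrak k'$. Araki's duality theorem \cite{Araki63} states that the commutant of the Weyl operators of a closed real subspace is the von Neumann algebra generated by the Weyl operators of its symplectic complement. Thus $B$ lies in the weak closure of the span of $\cW(\mathfrak k)$. By hypothesis and \eqref{eq:Weyl}, the vectors $v$ and $v'$ give the same expectations on this span, and so they do on $B$.
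\end{proof}

\subsection{Regularization by independent spins}
The next lemma shows that a small fraction of independent spins suffices to make a symmetrized state regular.

\begin{lem}[Compactness]\label{lem:compact}
Let $\delta\in(0,1)$ and $M=\lfloor\delta N\rfloor$. Let $\eta_N$ be states of $N-M$ spins with $\Tr\eta_N(\sum_iX_i^\circ)^2\le CN|X|^2$ for $X\in\cTR$. Then $\sigma_N=\Sym(\eta_N\otimes\tau_N^{\otimes M})$ is regular.
\end{lem}

\begin{proof}
We drop the index $N$, and we may assume that $\eta$ is symmetric. We refer to the $M$ spins in the state $\tau$ as the reservoir. Let $\sigma'=\Tr_1\sigma$. Then
\[
\sigma'=\tfrac MN\Sym(\eta\otimes\tau^{\otimes(M-1)})+\big(1-\tfrac MN\big)\Sym(\Tr_1\eta\otimes\tau^{\otimes M}).
\]
For a symmetric operator $B$ on $N-1$ spins, put $\|B\|_*^2=\Tr\sigma'B^*B$. The expectation of $B^*B$ in each of the two states on the right-hand side is at most $C\|B\|_*^2$. We claim that
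\begin{equation}\label{eq:score}
|\Tr\sigma(X\otimes B)|\le CN^{-1/2}|X|\,\|B\|_*\qquad\text{whenever }\Tr\tau X=0 .
\end{equation}

We may assume that $X$ is Hermitian. Let $B'$ denote $B$ acting on all of the $N$ spins except the first. Placing $X$ on a reservoir spin gives zero, so
\[
\Tr\sigma(X\otimes B)=\big(1-\tfrac MN\big)T_0,\qquad T_0=\Tr[(\eta\otimes\tau^{\otimes M})X_1B'].
\]
We compare $T_0$ with
\[
T=\Tr[(\eta\otimes\tau^{\otimes(M-1)})X_1B],
\]
in which $B$ does act on the first spin. By symmetry, $X_1$ can be replaced in $T$ by its average over the spins of $\eta$. The Cauchy--Schwarz inequality and the hypothesis then give $|T|\le CN^{-1/2}|X|\|B\|_*$.

Choose a basis $E_0=1,E_1,\dots,E_n$ of $M_d$ with $\Tr\tau E_a^*E_b=\delta_{ab}$. Expanding the first tensor factor,
\[
\eta X_1=\sum_{a=0}^n\tau E_a^*\otimes\Tr_1[\eta\,(XE_a)_1].
\]
We insert this into $T$. Because $B$ is symmetric, the factor $\tau E_a^*$ can be regarded as an additional reservoir spin, and we can then average over its position in the reservoir. The term $a=0$ equals $T_0$, and so
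\[
T-T_0=\sum_{a=1}^n\Tr\Big[(\eta\otimes\tau^{\otimes M})\,(XE_a)_1\Big(\frac1M\sum_{j\in\text{reservoir}}(E_a^*)_j\Big)B'\Big].
\]
For $a\ge1$ we have $\Tr\tau E_a=0$. The reservoir average thus has mean square $1/M$, and Cauchy--Schwarz gives $|T-T_0|\le CM^{-1/2}|X|\|B\|_*$. This proves \eqref{eq:score}.

Now let $\widetilde\sigma=\tau\otimes\sigma'$, and let $Y=\sum_aE_a\otimes B_a$ with symmetric $B_a$. We have $\Tr\widetilde\sigma Y^*Y=\sum_a\|B_a\|_*^2$, and \eqref{eq:score} yields
\[
|\Tr(\sigma-\widetilde\sigma)Y|=\Big|\sum_{a\ge1}\Tr\sigma(E_a\otimes B_a)\Big|\le CN^{-1/2}(\Tr\widetilde\sigma Y^*Y)^{1/2}.
\]
The support of $\sigma$ is contained in that of $\widetilde\sigma$, and we take $Y=(\sigma-\widetilde\sigma)\widetilde\sigma^{-1}$ with the inverse on this support. The result is $\Tr(\sigma-\widetilde\sigma)^2\widetilde\sigma^{-1}\le C/N$. Expanding in eigenbases of the two states and using $(\sqrt p-\sqrt{p'})^2\le(p-p')^2/p'$, we conclude that
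\[
\|\sigma^{1/2}-\widetilde\sigma^{1/2}\|_2^2\le C/N .
\]
Since $\widetilde\sigma^{1/2}=e_N\otimes(\sigma')^{1/2}$, the expectation of $(1-|e_N\rangle\langle e_N|)_1$ in the vector $\sigma^{1/2}$ is at most $C/N$. By symmetry, the expectation of $\mathcal N$ in $U_N\sigma^{1/2}$ is bounded. As $\mathfrak h$ is finite-dimensional, $\mathcal N$ has compact resolvent, and precompactness follows.
\end{proof}

\subsection{Gaussian limit of the Gibbs state}
For the rest of this section we assume that
\begin{equation}\label{eq:nondeg}
\cM=\{\tau\}\quad\text{and}\quad\sH_\tau>0,
\end{equation}
and we let $\tau_N$ be a minimizer of $F_N$. Then $\tau_N\to\tau$.

\begin{prop}\label{prop:Gibbs}
The sequence $\rho_N$ is regular, and for all $X\in\cTR$,
\begin{equation}\label{eq:CLT}
\Tr\rho_Ne^{\ii\widehat X}\to e^{-\Gamma_\tau(X)/2},\qquad\Tr\rho_N\widehat X\to0,\qquad\Tr\rho_N\widehat X^2\to\Gamma_\tau(X).
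\end{equation}
\end{prop}

\begin{proof}
Let $P=\tau_N^{\otimes N}$ and $Q[W]=\frac12\sum_{a,b}W_{ab}\widehat A_a\widehat A_b$, and abbreviate $Q=Q[W]$. The Euler--Lagrange equation for $\tau_N$ shows that $\rho_N$ is proportional to $e^{\log P-Q}$. We will continue analytically in the coupling, using
\[
v_N(t)=e^{(\log P-tQ)/2},\qquad f_N(t)=\Tr e^{\log P-tQ}e^{\ii\widehat X},\qquad g_N(t)=\Tr e^{\log P-tQ}\widehat X^2 .
\]

\emph{Step 1: uniform bounds.} The free energy of the Hamiltonian $-\log P+Q[W']$ is
\begin{equation}\label{eq:Ft}
\theta\mapsto S(\theta\|\tau_N)+\tfrac12\langle\theta-\tau_N,W'(\theta-\tau_N)\rangle .
\end{equation}
For $W'=W$ this equals $F_N(\theta)-F_N(\tau_N)$, which by \eqref{eq:nondeg} is at least $c|\theta-\tau_N|^2$ for large $N$. For $W'=0$ the same bound holds by Pinsker's inequality. Since \eqref{eq:Ft} is affine in $W'$, it holds with a smaller $c$ for all real $W'$ near the segment from $0$ to $W$. Lemma~\ref{lem:partition} gives $\Tr e^{\log P-Q[W']}\le C$ for these $W'$.

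For Hermitian $A$ and $B$, Trotter's formula and H\"older's inequality give $\|e^{(A+\ii B)/2}\|_2^2\le\Tr e^A$. Hence $\|e^{(\log P-Q[W'])/2}\|_2\le C$ for $W'$ in a complex neighborhood of the segment. It follows that $v_N$ and $f_N$ are uniformly bounded on a connected complex neighborhood of $[0,1]$. The same holds for $g_N$ by Cauchy's estimate, because $g_N(t)=\partial_s\Tr e^{\log P-tQ+s\widehat X^2}|_{s=0}$.

\emph{Step 2: convergence.} Let $Y_1,\dots,Y_j\in M_d$ be fixed, or convergent in $N$. The vector
\[
e^{\zeta_1\widehat Y_1}\cdots e^{\zeta_j\widehat Y_j}P^{1/2}
\]
has the form \eqref{eq:coherent}, with
\begin{equation}\label{eq:Wick}
c=\frac12\sum_l\zeta_l^2\Tr\tau(Y_l^\circ)^2+\sum_{l<l'}\zeta_l\zeta_{l'}\Tr\tau Y_l^\circ Y_{l'}^\circ .
\end{equation}
It converges locally uniformly in $\zeta\in\mathbb C^j$, and it is bounded uniformly for bounded $Y_l$. Differentiating in $\zeta$ shows that $\widehat Y_1\cdots\widehat Y_jP^{1/2}$ converges. Taking the inner product with $P^{1/2}$ shows that the moments of the $\widehat Y_l$ in the state $P$ obey Wick's rule in the limit, with the contractions in \eqref{eq:Wick}.

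Conjugation by $P^u$ maps $\widehat A_a$ to the fluctuation operator of $\tau_N^uA_a\tau_N^{-u}$. By Dyson's formula, all Taylor coefficients at $t=0$ of $U_Nv_N$, $f_N$ and $g_N$ are therefore integrals of such products, and they converge. Vitali's theorem for vector-valued functions \cite[Theorem~3.14.1]{HP57} implies that these functions converge in a neighborhood of $[0,1]$. We denote the limits of $f_N$ and $g_N$ by $f$ and $g$, and we write $z$ for $f$ at $X=0$. By the Gibbs variational principle, $z(1)\ge\liminf_Ne^{-\Tr PQ}>0$. In particular, $\rho_N^{1/2}=v_N(1)/\|v_N(1)\|_2$ converges, and $\rho_N$ is regular.

\emph{Step 3: identification of the limit.} With $Q(u)=P^{-u}QP^u$, the coefficient of $t^j$ in $f_N$ is
\[
(-1)^j\int_{1>u_1>\dots>u_j>0}\Tr\big[P\,Q(u_1)\cdots Q(u_j)\,e^{\ii\widehat X}\big]\dd u .
\]
The limiting contraction of $\widehat A$ at time $u$ with $\widehat B$ at time $u'<u$ is $\langle A,\chi(u-u')B\rangle$, see \eqref{eq:chi}. We extend $\chi$ periodically. Since $\langle A,\chi(u)B\rangle=\langle B,\chi(1-u)A\rangle$ for $A,B\in\cTR$, the same expression then applies for both time orders.

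Each vertex $Q$ has two legs, and each factor $\widehat X$ has one. A connected Wick graph is thus either a closed ring of vertices or a chain joining two factors $\widehat X$. The rings sum to $\log z(t)$, and the linked cluster theorem gives, as power series in $t$,
\begin{equation}\label{eq:linked}
f(t)=z(t)\,e^{-\Gamma^t(X)/2},\qquad g(t)=z(t)\,\Gamma^t(X),
\end{equation}
where $\Gamma^t(X)$ is the sum over chains. A chain is an iterated convolution in time. In terms of $\chi_\omega=\int_0^1e^{\ii\omega u}\chi(u)\dd u$ we get, for small $t$,
\begin{equation}\label{eq:chains}
\Gamma^t(X)=\sum_{\omega\in2\pi\mathbb Z}\ \sum_{j\ge0}\big\langle X,\chi_\omega(-tW\chi_\omega)^jX\big\rangle=\sum_{\omega\in2\pi\mathbb Z}\big\langle X,\chi_\omega(1+tW\chi_\omega)^{-1}X\big\rangle .
\end{equation}
Here $\chi_\omega=O(1/|\omega|)$, and the terms $\pm\omega$ are summed together. For $j=0$ we used that $\langle X,\chi(u)X\rangle$ is a periodic Lipschitz function.

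Put $\sH^t=\chi_0^{-1}+tW$. The term $\omega=0$ in \eqref{eq:chains} equals $\langle X,(\sH^t)^{-1}X\rangle$. For $\omega\ne0$, a computation in the eigenbasis of $\tau$ gives $\chi_0^{-1}D=[\log\tau,\cdot\,]$ and $\chi_\omega=D(\chi_0^{-1}D+\ii\omega)^{-1}$. Hence
\[
\chi_\omega(1+tW\chi_\omega)^{-1}=D(\sH^tD+\ii\omega)^{-1},
\]
and the average of the terms $\pm\omega$ is $D\sH^tD((\sH^tD)^2+\omega^2)^{-1}$. For $t\in[0,1]$ we have $\sH^t>0$, so $\sH^tD$ is similar to the self-adjoint operator $(\sH^t)^{1/2}D(\sH^t)^{1/2}$ and has real spectrum. Therefore \eqref{eq:chains} extends analytically to a neighborhood of $[0,1]$, and on $[0,1]$ it equals $\Gamma_\tau[\sH^t](X)$. By the identity theorem, \eqref{eq:linked} holds at $t=1$. This proves the first and the third claim in \eqref{eq:CLT}. The second follows from convergence in distribution together with the bound on the second moment.
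\end{proof}

\subsection{Construction of the approximating state}

\begin{prop}\label{prop:construct}
If \eqref{eq:nondeg} holds and \eqref{eq:Ck} holds strictly at $\tau$, then $\dist_k(\rho_N)\to0$.
\end{prop}

\begin{proof}
Let $(\tau,V)=\sum_lp_l(\psi_l^{(1)},V_{\psi_l})$ be a finite convex combination, where $\psi_l$ is a state of $j_l\le k$ spins and $V<\Gamma_\tau$. Choose $\delta\in(0,1/2)$ so small that
\[
\Sigma=\Gamma_\tau-(1-2\delta)V-2\delta\Var_\tau>0 .
\]
Let $\Phi$ be a centered Gaussian random element of $\cTR$ with $\E\langle X,\Phi\rangle^2=\Sigma(X)$. Let $\Phi_N=\Phi$ if $|\Phi|\le N^{1/4}$, and $\Phi_N=0$ otherwise. Put
\[
n_l=\lfloor(1-2\delta)p_lN/j_l\rfloor,\qquad M=\lfloor\delta N\rfloor,\qquad M'=N-M-\sum_ln_lj_l=\delta N+O(1),
\]
and define the random Hermitian matrix $\theta_N$ by
\begin{equation}\label{eq:theta}
\sum_ln_lj_l\,\psi_l^{(1)}+M'\theta_N=(N-M)\tau_N+\sqrt N\,\Phi_N .
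\end{equation}
It has trace one and converges to $\tau$ uniformly in $\Phi$. Hence it is a density matrix for large $N$, and the state
\begin{equation}
\sigma_N=\E\Big[\Sym\Big(\bigotimes_l\psi_l^{\otimes n_l}\otimes\theta_N^{\otimes M'}\otimes\tau_N^{\otimes M}\Big)\Big]
\end{equation}
is $k$-producible.

Conditionally on $\Phi$, the observable $\widehat X$ is distributed as a sum of independent random variables of size $O(N^{-1/2})$. By \eqref{eq:theta}, its mean is $\langle X,\Phi_N\rangle$, and its variance converges to $(1-2\delta)V(X)+2\delta\Var_\tau(X)$. The central limit theorem and the choice of $\Sigma$ give $\Tr\sigma_Ne^{\ii\widehat X}\to e^{-\Gamma_\tau(X)/2}$. The same computation of mean and variance verifies the hypothesis of Lemma~\ref{lem:compact}, so $\sigma_N$ is regular. Proposition~\ref{prop:Gibbs} and Lemma~\ref{lem:compare} now imply $\|\rho_N-\sigma_N\|_1\to0$.
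\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

For parts (a) and (b) it suffices to work along a subsequence satisfying \eqref{eq:deFinetti}. Fix $\tau\in\cM$ and $\varepsilon>0$. The function $F+\varepsilon|\cdot-\tau|^2$ has the unique minimizer $\tau$, with Hessian $\sH_\tau+2\varepsilon>0$. For every sequence $y_N\to\tau$, Propositions~\ref{prop:Gibbs} and~\ref{prop:construct} therefore apply to the pinned states $\rho_{N,y_N}$, with the covariance
\[
\Gamma^\varepsilon_\tau=\Gamma_\tau[\sH_\tau+2\varepsilon].
\]
Let $d^+_\varepsilon(\tau)$ and $d^-_\varepsilon(\tau)$ be the upper and lower limits of $\dist_k(\rho_{N,y})$ as $N\to\infty$ and $y\to\tau$. These functions are semicontinuous and take values in $[0,2]$. Lemma~\ref{lem:transfer}, Skorokhod's representation theorem and Fatou's lemma give, for $\varepsilon\le1$,
\begin{equation}\label{eq:sandwich}
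\frac12\int d^-_\varepsilon\dd\mu-C\sqrt\varepsilon\le\liminf_{N}\dist_k(\rho_N)\le\limsup_{N}\dist_k(\rho_N)\le\int d^+_\varepsilon\dd\mu+C\sqrt\varepsilon .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Let $\tau\in\cM$ and $(\tau,V)\in\cC_k$ with $V<\Gamma_\tau$. By Lemma~\ref{lem:cov}~(a), $V<\Gamma_\tau^\varepsilon$ for small $\varepsilon$. For these $\varepsilon$, Proposition~\ref{prop:construct} gives $d^+_\varepsilon(\tau)=0$. We let $\varepsilon\to0$ in \eqref{eq:sandwich} and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Fix $\tau\in\cM$, and let $E=\cTR\cap\Ran\sH_\tau$. Since \eqref{eq:Ck} fails, the compact convex set $\{(\theta,V|_E):(\theta,V)\in\cC_k\}$ is disjoint from the closed convex set $\{(\tau,V'):V'\le\Gamma_\tau|_E\}$. We separate them strictly by a linear functional. It is bounded above on the second set, so its component acting on forms is positive semidefinite. Hence there are $X_1,\dots,X_m\in E$, a Hermitian $Y$ and $\gamma>0$ such that
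\begin{equation}\label{eq:separate}
\Tr\theta Y+\sum_aV(X_a)\ge\kappa+\gamma\quad\text{on }\cC_k,\qquad\text{where }\kappa=\Tr\tau Y+\sum_a\Gamma_\tau(X_a).
\end{equation}

Variances are not continuous in trace norm uniformly in $N$, so we replace them by bounded observables. Let $y_N\to\tau$, center the fluctuation operators at the minimizers of the pinned free energies, and set, for $0<s\le1$,
\[
B_N=\overline Y+\frac2{s^2}\sum_a\big(1-\cos(s\widehat X_a)\big).
\]
If $\pi$ is a $k$-block product, then $(\pi^{(1)},V_\pi)\in\cC_k$, and $|\Tr\pi e^{\ii s\widehat X}|$ factorizes over the blocks. Uniformly in $\pi$,
\[
|\Tr\pi e^{\ii s\widehat X}|\le e^{-s^2V_\pi(X)/2}+o(1),\qquad V_\pi(X)\le k|X|^2 .
\]
With \eqref{eq:separate} we find $\Tr\sigma B_N\ge\kappa+\gamma-Cs^2-o(1)$ for all $k$-producible $\sigma$. On the other hand, Proposition~\ref{prop:Gibbs} gives
\[
\lim_N\Tr\rho_{N,y_N}B_N=\Tr\tau Y+\frac2{s^2}\sum_a\big(1-e^{-s^2\Gamma^\varepsilon_\tau(X_a)/2}\big)\le\Tr\tau Y+\sum_a\Gamma^\varepsilon_\tau(X_a).
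\]
By Lemma~\ref{lem:cov}~(b), the right-hand side tends to $\kappa$ as $\varepsilon\to0$. Fix $s$ with $Cs^2\le\gamma/2$. As $\|B_N\|\le\|Y\|+4m/s^2$, we obtain $\liminf_{\varepsilon\to0}d^-_\varepsilon(\tau)>0$. This holds for every $\tau\in\cM$. By Fatou's lemma, the left-hand side of \eqref{eq:sandwich} is positive for some $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
We use Gibbs states of a stiffer mean-field model as blocks. Fix $\tau\in\cM$. By Lemma~\ref{lem:cov}~(c) there is $\varepsilon>0$ with $\Gamma'=\Gamma_\tau[2\sH_\tau+\varepsilon]<\Gamma_\tau$. The function
\[
\theta\mapsto F(\theta)+\tfrac12\langle\theta-\tau,(\sH_\tau+\varepsilon)(\theta-\tau)\rangle
\]
is, up to a constant, the free energy of a Hamiltonian of the form \eqref{eq:H}. Its unique minimizer is $\tau$, with Hessian $2\sH_\tau+\varepsilon$. By Proposition~\ref{prop:Gibbs}, the Gibbs state $\psi_j$ of this Hamiltonian on $j$ spins satisfies $(\psi_j^{(1)},V_{\psi_j})\to(\tau,\Gamma')$.

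Choose first $\delta>0$ small, then $j$ large, and then a small neighborhood of $\tau$ in $\cM$. For $\tau'$ in this neighborhood, $\theta=\tau'+\delta^{-1}(1-\delta)(\tau'-\psi_j^{(1)})$ is a density matrix, and
\[
\big(\tau',(1-\delta)V_{\psi_j}+\delta\Var_\theta\big)\in\cC_j .
\]
The form appearing here is as close to $\Gamma'$ as we wish. By Lemma~\ref{lem:cov}~(a), it is strictly smaller than $\Gamma_{\tau'}$. Thus $(\mathrm C_j)$ holds strictly near $\tau$. The claim follows because $\cM$ is compact and $\cC_j$ increases with $j$.
\end{proof}

\section{Proof of Theorems \ref{thm:SSI} and \ref{thm:XXZ}}\label{sec:qubits}

\begin{proof}[Proof of Theorem \ref{thm:SSI}]
(a) A one-qubit state with Bloch vector $\nu$ has the covariance matrix $1-\nu\nu^T$. The forms $V$ with $(\tau,V)\in\cC_1$ are therefore the matrices $1-mm^T-\Sigma$, where $\Sigma$ is the covariance of a probability measure on the unit ball with mean $m$. Every such $\Sigma$ satisfies $\Sigma\ge0$ and $\Tr\Sigma\le1-r^2$.

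Conversely, every matrix with these two properties occurs. Indeed, the chord through $m$ in the direction of a unit vector $w$ meets the sphere at points $m+s_\pm w$ with $s_+s_-=-(1-r^2)$. The measure on these two points with mean $m$ has covariance $(1-r^2)ww^T$. It remains to mix these measures and the point mass at $m$.

Let $B=(1-mm^T-\Gamma_\tau)|_E$. If $\xi>0$, the choice $\Sigma=([B]_+\oplus0)+\frac\xi3\,1$ shows that $(\mathrm C_1)$ holds strictly. If $(\mathrm C_1)$ holds, then $\Sigma|_E\ge B$ and $\Sigma\ge0$. This forces $\Tr\Sigma\ge\Tr[B]_+$, and hence $\xi\ge0$. We conclude with Theorem~\ref{thm:main}.

(b) By Proposition~\ref{prop:Gibbs}, $2\langle J\rangle/N\to m$, and $4/N$ times the covariance matrix of $J$ converges to $\Gamma_\tau$. After normalization, the three inequalities in \eqref{eq:SSI} converge, uniformly in the frame, to
\[
\sum_{a\in I}\big(1-m_a^2-(\Gamma_\tau)_{aa}\big)\le1-r^2
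\]
with $I=\{1\}$, $\{1,2\}$ and $\{1,2,3\}$, respectively. The maximum of the left-hand side over all frames and all sets $I$, including the empty one, is $\Tr[B]_+$. For large $N$, the inequalities \eqref{eq:SSI} therefore all hold if $\xi>0$, and one of them fails if $\xi<0$. The claim follows from part (a).
\end{proof}

For the last theorem we evaluate \eqref{eq:Gamma} for qubits. Let $\sG$ be the Hessian of $F$ with respect to $m$, and $\sG_\perp$ its compression to the plane $m^\perp$. In the orthonormal basis $\boldsymbol\sigma/\sqrt2$ we have $\sH_\tau=2\sG$ and $Du=\ii\,m\times u$. The eigenvalues of $\sL$ are $0$ and $\pm2r\sqrt{\det\sG_\perp}$. If $\sG>0$, the range of $\sH_\tau^{1/2}D$ equals that of $\sL$, and so
\begin{equation}\label{eq:Gqubit}
\Gamma_\tau(u)=u\cdot\sG^{-1}u+4\,\varphi\big(2r\sqrt{\det\sG_\perp}\big)\,(m\times u)\cdot\sG(m\times u).
\end{equation}
The second term is continuous in $\sG$, so the formula also holds for degenerate $\sG$. If $m=(0,0,r)$ and $\sG$ is diagonal with $\sG_\perp=a>0$, it gives
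\begin{equation}\label{eq:axial}
\Gamma_\tau=\operatorname{diag}\big(r\coth(ra),\;r\coth(ra),\;1/\sG_{zz}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:XXZ}]
Put $K=\beta\operatorname{diag}(g,g,g_z)$. Up to a constant,
\[
F(m)=\tfrac12m\cdot Km-bm_z+\int_0^r\artanh s\dd s .
\]
The Hessian of the last term has the radial eigenvalue $(1-r^2)^{-1}$ and the transverse eigenvalue $r^{-1}\artanh r$.

(a) For $b=0$ there are four regimes.

\emph{Disordered phase: $K\ge-1$.} The only minimizer is $m=0$, and $\Gamma_\tau=(1+K)^{-1}$. Hence
\begin{equation}\label{eq:xipara}
\xi=1-\sum_{a:\,K_{aa}>0}\frac{K_{aa}}{1+K_{aa}} .
\end{equation}

\emph{Easy axis: $g_z<g$ and $\beta g_z<-1$.} The minimizers are $(0,0,\pm r)$, with $\artanh r=\beta|g_z|r$. Formula \eqref{eq:axial} applies with $a=\beta(g-g_z)$, and $1/\sG_{zz}>1-r^2$. Thus $\xi=1-r^2-2[1-r\coth(ra)]_+$. Since $(1+r^2)/2=r\coth(2\artanh r)$, the sign of $\xi$ is that of $2\artanh r-ra$, which is the sign of $|g_z|-g$.

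\emph{Easy plane: $g<g_z$ and $\beta g<-1$.} The minimizers form a horizontal circle of radius $r=r(\beta)$. At $m=(r,0,0)$,
\[
\sG=\operatorname{diag}\big((1-r^2)^{-1}+\beta g,\;0,\;\beta(g_z-g)\big).
\]
The space $E$ is the $xz$-plane, and the second term in \eqref{eq:Gqubit} vanishes on it. As $1/\sG_{xx}>1-r^2$, we get $\xi=1-r^2-[1-1/\sG_{zz}]_+$. This has the sign of $1-\beta(g_z-g)r^2$.

\emph{Isotropic ferromagnet: $g=g_z$ and $\beta g<-1$.} The minimizers form a sphere, $E$ is the radial direction, and $\xi=1-r^2>0$.

We now collect the cases. If $g>0$ and $g+g_z>0$, then \eqref{eq:xipara} changes sign at the solution of \eqref{eq:thr1}. When $g_z<0$, this solution is $1/g<1/|g_z|$, and $\xi$ remains negative in the easy-axis phase. If $g<0$ and $g_z>g$, then $\xi>0$ in the disordered phase. In the easy-plane phase $\beta r(\beta)^2$ increases from $0$ to $\infty$, which gives \eqref{eq:thr2}. In the remaining cases $\xi>0$ for all $\beta$. Theorem~\ref{thm:SSI}~(a) completes the proof.

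(b) The function $F$ is strictly convex. Its minimizer is $(0,0,r)$ with $b=\artanh r+\beta r$, and \eqref{eq:axial} applies with $a=b/r$ and $\sG_{zz}=(1-r^2)^{-1}+\beta$. All three eigenvalues of $1-mm^T-\Gamma_\tau$ are positive, so
\[
\xi=2r\coth b+\frac{1-r^2}{1+\beta(1-r^2)}-2=2e^{-2\beta}(1-r)+O\big((1-r)^2\big)
\]
as $r\to1$. Hence $\xi>0$ for large $b$, and Theorem~\ref{thm:SSI} gives the first two assertions.

On the other hand, $J_z$ commutes with the Hamiltonian. The Gibbs state at field $b$ is therefore proportional to $e^{bJ_z}\rho_N^{(0)}e^{bJ_z}$, where $\rho_N^{(0)}$ is the Gibbs state at zero field. The operator $e^{bJ_z}$ is an invertible tensor product, so the two states are either both fully separable or both entangled. By part (a), $\rho_N^{(0)}$ is entangled for all large $N$ when $\beta>1/2$.
\end{proof}

\end{document}
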